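\documentclass[11pt]{article}
\usepackage[letterpaper, margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{thmtools,thm-restate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}{Claim}[theorem]
\newcommand{\Oh}{\mathcal{O}}

\title{Beyond Few Items: An Approximation Scheme for\\ Connected Fair Division of Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the division of all vertices of a planar graph into connected bundles, one for each of $n$ agents who share an additive valuation. This problem, also called {\sc Balanced Connected Partition}, is a basic model of land division and redistricting. The best published approximation ratios that we know of are constants, such as $5/3$ for the max-min objective with three agents and $3$ in general.

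We give a polynomial-time approximation scheme for every fixed number of agents. It approximates the max-min and min-max objectives, finds an $\varepsilon$-envy-free allocation whenever an envy-free one exists, and approximates every attainable vector of bundle values. The scheme follows from a structural theorem: a planar graph can be contracted to logarithmic treewidth while nearly preserving all of these vectors.
\end{abstract}

\section{Introduction}\label{sec:intro}

When an estate is split among heirs, or a state among electoral districts, the shares should be both fair and contiguous. Bouveret et al.~\cite{bouveret} model such tasks by a graph whose vertices are the items and in which every bundle must be connected. Exact fairness is computationally hard in this model, even under strong restrictions~\cite{bouveret,deligkas}. Gahlawat and Zehavi~\cite{gz} proposed the variant in which only $p$ items are handed out. For that variant, Ajaykrishnan and Lokshtanov~\cite{al} showed that the hardness is due to exactness: once an arbitrarily small amount of envy is permitted, the problem becomes fixed-parameter tractable in $p$ and the number of agent types.

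Their algorithm is exponential in $p$, so it is efficient only when few items are allocated. In land division and redistricting the situation is the opposite. There are few agents, but there are many items and all of them must be allocated. The graph is planar, and there is often one agreed measure of value, such as price or population. Does a small tolerance make this problem tractable too?

With a common valuation, the question concerns {\sc Balanced Connected Partition}, which asks for a partition into $n$ connected parts that maximizes the lightest part or minimizes the heaviest. Its approximability has been studied since Chleb\'{\i}kov\'a's $4/3$-approximation for two parts in 1996~\cite{chlebikova}. The published approximation schemes that we know of need a tree-like or interval structure, which planar maps do not have.

\subsection{Our Contribution}

We answer the question affirmatively for every fixed number of agents. Throughout, an \emph{allocation} is a partition of all vertices into $n$ connected, possibly empty, bundles.

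\begin{restatable}{theorem}{Main}\label{thm:main}
There is a computable function $f$ and a deterministic algorithm with the following guarantee. Its input is a connected planar graph $G$ on $m$ vertices, an additive valuation $u$ in binary, a number $n$ of agents and $\varepsilon>0$. In time $m^{f(n,\varepsilon)}$ times a polynomial in the input size, it outputs a list of allocations. For every allocation $(\pi_1,\dots,\pi_n)$, the list contains an allocation $(\pi'_1,\dots,\pi'_n)$ with
\[
|u(\pi'_i)-u(\pi_i)|\ \le\ \varepsilon\cdot u(V(G))\qquad\text{for every agent } i .
\]
\end{restatable}

The theorem covers unequal entitlements as well as equal ones. It also yields multiplicative guarantees, even when the optimum is a tiny fraction of the total value.

\begin{restatable}{theorem}{Apps}\label{thm:apps}
For every fixed $n$ and $\varepsilon>0$, the following can be done in polynomial time on connected planar graphs with a common additive valuation.
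\begin{enumerate}
\item[(a)] Find an $\varepsilon$-envy-free allocation, or correctly report that no envy-free allocation exists.
\item[(b)] Approximate the min-max objective within a factor $1+\varepsilon$.
\item[(c)] Approximate the max-min objective within a factor $1-\varepsilon$.
\end{enumerate}
\end{restatable}

The optimum in (c) is the connected \emph{maximin share} of~\cite{bouveret}. An agent's share depends only on her own valuation, so (c) also approximates the shares of agents whose valuations differ. Both theorems rest on the following structural result.

\begin{restatable}{theorem}{Structure}\label{thm:structure}
For all $n$ and $\varepsilon>0$ there is a computable constant $\kappa$ such that the following holds. Given a connected planar graph $G$ on $m$ vertices with non-negative integer weights of total $W\ge1$, one can contract edges in polynomial time to obtain a graph $G'$ of treewidth at most $\kappa\log(mW+1)$. For every allocation of $G$ there is an allocation of $G'$ in which the weight of each bundle differs by at most $\varepsilon W$.
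\end{restatable}

We now sketch the proof. Following Baker~\cite{baker}, we erase a small amount of weight to create weightless bands, and then contract edges inside them. This is safe if a solution can be rerouted away from the contracted edges. With two agents, the boundary between the bundles is a single dual cycle, which suggests patching it like a travelling salesman tour. With more agents, the bundles can wind around each other in many parallel strips, and shortening them moves a large amount of weight between agents. Moreover, we must reroute unboundedly often, so even small errors must not add up.

Section~\ref{sec:window} treats a weightless grid crossed by many parallel strips. We describe the solution outside the grid by a bounded number of words. A well-quasi-ordering argument then shows that the strips can be reconnected to imitate a smaller family of strips. The necessary transfers of weight can be made in small steps, always towards agents who are currently further below their targets. This keeps the total error bounded, however often we reroute.

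Section~\ref{sec:irrelevant} shows that if no such grid exists, then the boundary of a minimal solution is either simple near a given vertex, or branches exponentially as we move away from it. The second outcome is impossible if there is no weight within logarithmic distance and the weight lies in few directions. Section~\ref{sec:algo} erases weight so as to obtain this condition, and bounds the treewidth of the contracted graph.

\subsection{Related Work}

{\sc Balanced Connected Partition} is solvable in polynomial time on trees~\cite{perl}, and in pseudo-polynomial time on graphs of bounded treewidth~\cite{ito}. On general graphs, the max-min and min-max objectives have approximation ratios $4/3$ and $5/4$ for two parts, and $5/3$ and $3/2$ for three parts~\cite{chlebikova,chen}. Casel et al.~\cite{casel} obtain ratio $3$ for any number of parts, and Wu~\cite{wu} obtains $7/6$ for two parts on grids. When $n$ is part of the input, the max-min objective is NP-hard to approximate better than $6/5$ on general graphs~\cite{chataigner}.

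For planar graphs, Cohen-Addad, Klein and Marx~\cite{ckm} prove that exact balance is W[1]-hard parameterized by $n$ and the branchwidth. They also give an algorithm that is single-exponential in the branchwidth for fixed $n$, and our final dynamic program is of the same kind. Fox, Klein and Mozes~\cite{fkm} give a bicriteria scheme for planar bisection, where the two sides need not be connected.

Several of our ideas have earlier sources. Contracting layers of a planar graph is due to Klein~\cite{klein}, and irrelevant vertices to Robertson and Seymour~\cite{gm13}. Bentert, Cavallaro and Wiederrecht~\cite{bcw} recently used irrelevant vertices to reach logarithmic treewidth for a different problem. Our order on words is a variant of the priority orders of~\cite{hss,az}. The rule that controls the error is the greedy rule for the carpool problem~\cite{ajtai}, and one of our moves resembles the redrawing step of Schaefer and \v{S}tefankovi\v{c}~\cite{ss}.

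\section{Preliminaries}\label{sec:prelims}

We write $[n]=\{1,\dots,n\}$, take logarithms to base two, and assume that $\varepsilon\in(0,1)$ is rational. Valuations take non-negative integer values. An allocation is \emph{$\varepsilon$-envy-free} if $(1+\varepsilon)u(\pi_i)\ge u(\pi_j)$ for all $i,j$, and \emph{envy-free} if this holds with $\varepsilon=0$. Contracting an edge adds the weights of its ends.

We view an allocation as a coloring of the vertices by agents. A \emph{monochromatic component} is a component of a color class. In a connected graph, a non-empty partial coloring with connected classes can be \emph{completed} to an allocation: give each component of uncolored vertices the color of one of its neighbors. A partition of a cyclically ordered set is \emph{non-crossing} if no two elements of one part interleave with two elements of another.

Plane graphs are drawn on the sphere. They may have loops and parallel edges, which we keep when contracting. We identify the edges of $G$ with those of its dual $G^*$. \emph{Distance} always refers to the graph in which two vertices are adjacent if they lie on a common face. Given a center $z$, the \emph{level} of a vertex is its distance from $z$. For $t\ge1$, a \emph{$t$-region} is a component of the subgraph induced by the vertices of level at least $t$.

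\begin{lemma}\label{lem:levels}
Let $U$ be a $t$-region of a connected plane graph $G$.
\begin{enumerate}
\item[(a)] The set of vertices of level less than $t$ is connected, and so is $V(G)\setminus U$. Hence the edges leaving $U$ form a cycle $C_U$ of $G^*$, which bounds a disc containing exactly the vertices of $U$. Cycles of different levels are vertex-disjoint, and cycles of the same level are edge-disjoint.
\item[(b)] The vertices of level $t$ in $U$ form a connected set.
\item[(c)] Let $P$ be a path of $G^*$ that has distinct ends on $C_U$ and otherwise lies outside its closed disc. Then $t\ge2$, and $P$ meets $C_{U'}$, where $U'$ is the $(t-1)$-region containing $U$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) A vertex of level $j\ge1$ shares a face with a vertex of level $j-1$. The boundary of that face is connected and has no vertex of level above $j$. This gives the first statement. The second follows because every $t$-region has a neighbor of level $t-1$. A vertex of $C_U$ is a face of $G$ on which exactly the levels $t-1$ and $t$ occur, and distinct $t$-regions are non-adjacent. This gives the disjointness.

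(b) These are exactly the vertices of $U$ incident with a vertex of $C_U$. Walking along the inner side of $C_U$ traces a closed walk of $G$ through exactly these vertices.

(c) The path cuts the outside of $C_U$ into two discs. Each has an edge of $C_U$ on its boundary, so each contains a vertex of level $t-1$ adjacent to $U$. Thus $t\ge2$. Both vertices lie in $U'$ and are incident with vertices of $C_{U'}$. As $C_{U'}$ avoids $C_U$, it meets $P$.
\end{proof}

The next lemma is a standard fact about routing in a disc; compare~\cite{gm6}.

\begin{lemma}\label{lem:face}
Let $Z_1,\dots,Z_q$ be non-empty sets of vertices on a face $F$ of a plane graph, contained in pairwise disjoint connected subgraphs $T_1,\dots,T_q$. Then these subgraphs can be chosen within distance $q-1$ of the vertices of $F$.
\end{lemma}
\begin{proof}
Take a component that contains some $T_i$. On its boundary walk along $F$, select one occurrence of each vertex of the sets $Z_i$ in that component. These sets are non-crossing, so one of them, say $Z_1$, is consecutive. The subwalk spanning $Z_1$ meets no other $T_j$, since $T_j$ would then cross $T_1$. Replace $T_1$ by this subwalk and delete its vertices. Every vertex of the face that now contains $F$ was within distance one of $F$, and all other faces are old faces. Apply induction.
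\end{proof}

A \emph{bramble} is a family of connected vertex sets that pairwise intersect or are adjacent. Its \emph{order} is the least size of a set that meets all its members.

\begin{proposition}[\cite{st,eppstein}]\label{prop:tw}
The largest order of a bramble equals the treewidth plus one, and in every tree decomposition some bag meets all members of a given bramble. A planar graph with a rooted spanning tree has a tree decomposition in which each bag is a union of at most three tree paths starting at the root.
\end{proposition}

A quasi-order is a \emph{well-quasi-order} if every infinite sequence has a term that is at most some later term. Finite products and finite intersections of well-quasi-orders are well-quasi-orders. By Higman's lemma~\cite{higman}, so is the order on finite sequences over a well-quasi-order given by termwise domination by a subsequence.

\section{Rewiring Parallel Bundles}\label{sec:window}

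In this section and the next, we fix $n$ and a rational $\delta\in(0,1)$. We consider a connected plane graph $G$, non-negative vertex weights $w$ with $0<w(V(G))\le1$, and targets $x_1,\dots,x_n$ that sum to $w(V(G))$.

\subsection{Surpluses and Words}

The \emph{surplus} of color $i$ in a coloring is $\sigma_i=w(\pi_i)-x_i$. We write $\sigma(S)=\sum_{i\in S}\sigma_i$, and call the coloring \emph{close} if
\[
\sigma(S)\ \le\ |S|\,(n-|S|)\,\delta\qquad\text{for every } S\subseteq[n].
\]
The surpluses sum to zero, so a close coloring has $|\sigma_i|\le n\delta$ for every $i$.

\begin{lemma}\label{lem:downhill}
In a close coloring, recolor vertices of total weight at most $\delta$, each with a color whose surplus is at most that of its old color. Then the new coloring is close.
\end{lemma}
\begin{proof}
If $\sigma(S)$ increases, then there are $a\notin S$ and $b\in S$ with $\sigma_a\ge\sigma_b$. So before the change,
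\[
2\sigma(S)\ \le\ \sigma(S\cup\{a\})+\sigma(S\setminus\{b\})\ \le\ 2|S|(n-|S|)\delta-2\delta .
\]
The increase is at most $\delta$.
\end{proof}

Let $\Sigma$ be a finite, linearly ordered alphabet. For words $\omega=a_1\cdots a_l$ and $\omega'$, write $\omega\sqsubseteq\omega'$ if $\omega'=\omega_1\cdots\omega_l$, where each factor $\omega_i$ begins and ends with $a_i$ and contains no larger letter. A factor may be a single letter.

\begin{lemma}\label{lem:wqo}
The relation $\sqsubseteq$ is a well-quasi-order.
\end{lemma}
\begin{proof}
It is reflexive and transitive. We use induction on $|\Sigma|$, the empty alphabet being trivial. Let $a$ be the largest letter, and consider an infinite sequence of words. By induction we may assume that all of them contain $a$. Write each as $z_0az_1a\cdots az_r$, where no $z_i$ contains $a$. By induction and Higman's lemma, some word is followed by a later word $z'_0a\cdots az'_{r'}$ such that $z_0\sqsubseteq z'_0$, $z_r\sqsubseteq z'_{r'}$, and $(z_1,\dots,z_{r-1})$ is dominated by a subsequence of $(z'_1,\dots,z'_{r'-1})$. Between two consecutive matched terms, the later word has a factor that begins and ends with $a$, as required.
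\end{proof}

\subsection{The Window Lemma}

\begin{definition}
A \emph{window} of width $s$ in an allocation is an array with $3s$ rows and $s$ columns of disjoint, connected, monochromatic vertex sets of weight zero, called \emph{cells}, such that:
\begin{itemize}
\item after each cell is contracted, the cells are the vertices of a grid subgraph whose unit squares are faces of the grid and contain no vertex;
\item each column is monochromatic, and consecutive columns have different colors;
\item a monochromatic edge leaving an \emph{inner} cell, meaning one outside the first and last rows, ends in the cell directly above or below.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:window}
There is a computable $s=s(n,\delta)$ with the following property. If a close allocation has a window of width $s$, then there is a close allocation in which two horizontally consecutive cells lie in one bundle, and every newly bichromatic edge joins two vertically consecutive cells.
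\end{lemma}
\begin{proof}
A \emph{sub-window} consists of consecutive columns. Its \emph{feet} are the first and last cells of these columns, ordered cyclically around its perimeter. Delete its inner cells, and call the monochromatic components that contain a foot its \emph{pieces}. After the cells are contracted, the pieces lie outside the perimeter, so they partition the feet in a non-crossing way.

A \emph{rewiring} of a sub-window gives each piece one of the colors of the sub-window, and chooses a non-crossing partition of the feet into monochromatic \emph{blocks}. We require that any two feet of one color are linked by a chain of pieces and blocks, that some block meets two columns, and that the resulting coloring is close.

\begin{claim}
If some sub-window has a rewiring, then the conclusion of the lemma holds.
\end{claim}
\begin{proof}
We realize the blocks by disjoint connected sets of cells. Suppose that the leftmost and rightmost top feet of a block are in columns $a$ and $b$. Give the block row $b-a+1$ between these columns, together with the cells above this row in the columns of its top feet. If the block also has a bottom foot, continue column $a$ down to row $s$. These sets are disjoint, because a block nested under another uses an earlier row and has no bottom foot. Treat the bottom feet symmetrically in the last $s$ rows.

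The $q\le s$ blocks with feet on both sides appear in the same order on both sides. Join their two halves by disjoint paths in the $s$ middle rows. Such paths exist by Menger's theorem, since fewer than $q$ cells miss a row, one of the $q$ starting columns and one of the $q$ final columns. By planarity they respect the order. Now complete the coloring. A block that meets two columns contains two horizontally consecutive cells. Cells and pieces are recolored as a whole, so only edges between vertically consecutive cells can become bichromatic.
\end{proof}

Call a sub-window a \emph{$g$-run} if its first and last columns have the same color $c$, this color has the least surplus among the colors of the sub-window, and every maximal interval of columns of other colors has length at most $g$. We call these intervals \emph{cables}. We will find a computable $J(g)$ such that every $g$-run with $J(g)$ cables contains a sub-window with a rewiring.

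This suffices. Put $s_0=1$ and $s_j=(J(s_{j-1})+1)s_{j-1}$. Then any $s_j$ consecutive columns with at most $j$ colors contain such a run for some $g$. Indeed, if their color of least surplus is absent from $s_{j-1}$ consecutive columns, we use induction. Otherwise it occurs at least $J(s_{j-1})+1$ times, with gaps shorter than $s_{j-1}$. So we can take $s=s_n$.

\medskip
\textit{Groups.} Fix a $g$-run with $J$ cables. For $i\in[J]$, let $B_i$ be its initial sub-window ending at the $(i+1)$st column of color $c$. The following notions are defined separately for each $B_i$.

Each cable has two \emph{ends}: its top feet and its bottom feet. We add an empty end between the two feet of the first column, and another between those of the last column. Ends then alternate with feet of color $c$ around the perimeter. Two ends belong to the same \emph{group} if no piece of color $c$ has a foot on both arcs between them. The groups are non-crossing, and every piece of another color has all its feet in one group. The weight of a group is the total weight of these pieces. A group is \emph{light} if it has weight at most $\delta$ and no empty end. At most $\beta=1/\delta+2$ groups are not light.

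The multigraph $T$ with the groups as nodes and the cables as edges is a forest. To see this, draw the pieces of color $c$ as disjoint trees outside the perimeter. Any two ends of a group can be joined there by a curve that avoids these trees. A cycle of $T$ would thus give a closed curve that avoids the trees and the columns of color $c$, and runs through some cable exactly once. It would separate the two columns next to that cable, although the bundle of $c$ is connected.

\medskip
\textit{Case 1: in some $B_i$, a light group consists of one end or of two consecutive ends.} Say these are top ends. Let $X$ and $Y$ be the columns of color $c$ immediately to their left and right. The pieces of the top feet strictly between $X$ and $Y$ have no other feet. In particular, if there are two ends, then the foot between them is the only foot of its piece.

Give all these pieces the color $c$. The coloring stays close by Lemma~\ref{lem:downhill}. Form one block from these top feet and the four feet of $X$ and $Y$. Partition the bottom feet between $X$ and $Y$ into blocks exactly as the pieces partitioned the top feet. The two feet of every other column form a block. The new bottom blocks provide the connections that the recolored pieces provided before, so this is a rewiring.

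\medskip
\textit{Case 2: no $B_i$ has such a group.} Call a group \emph{simple} if it is light, has exactly two ends, and the cables of these ends carry the same set of colors.

\begin{claim}
Only $\Oh(n\beta)$ ends lie outside simple groups. Each color of a simple group has a piece with a foot in both of its ends. On each arc between the two ends, the first and last feet lie in one piece of color $c$.
\end{claim}
\begin{proof}
No leaf of $T$ is light, so $T$ has at most $\beta$ leaves, and its nodes of degree at least three have total degree at most $3\beta$. Since bundles are connected, the cables containing a given color form a subtree of $T$, which also has at most $\beta$ leaves. A light group with two ends that is not simple is a leaf of one of these subtrees. This proves the first statement. The second holds because a color that occurs in both cables can pass between them only through the group.

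For the third, let the arc lead from the end $\alpha$ to the end $\alpha'$. Let $y$ be its first foot, and let $y'$ be the last foot of the piece of $y$ on this arc. A piece separating $\alpha$ from the end after $y'$ would cross the piece of $y$. So that end is in the group of $\alpha$, and it equals $\alpha'$.
\end{proof}

View the simple groups as non-crossing chords. Each has an end of a non-simple group on both sides, since otherwise an innermost chord would put us in Case~1. The chords that split the non-simple ends in the same way form a \emph{band}. These splits are non-crossing, so there are $\Oh(n\beta)$ bands. Between two consecutive chords of a band there is no end, and hence only a piece of color $c$ with two feet.

Direct each band, and cut it greedily into \emph{segments}, so that the groups of a segment and the pieces between them weigh at most $\delta$ in total. A segment that is not the last of its band weighs more than $\delta$ together with the next piece and group. Hence there are $\Oh(n\beta)$ segments.

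We now encode $B_i$. The \emph{letter} of a simple group records the colors of the feet in its left and right ends, both read in the direction of the band, and their partition into pieces. The letters come from a finite alphabet $\Sigma$ that depends only on $n$ and $g$. Each segment spells a word. In the cyclic sequence of feet, replace the two intervals spanned by each segment with two placeholders, labeled by the number of the segment and the side. The resulting sequence, with the colors of the remaining feet and their partition into pieces, is the \emph{frame}. It has length $\Oh(n\beta g)$. The frame and the words determine the colored feet of $B_i$ and their partition into pieces, up to rotation.

Write $B_i\preceq B_j$ if the frames are equal and, for \emph{every} linear order on $\Sigma$, each word of $B_i$ is below the corresponding word of $B_j$ under $\sqsubseteq$. By Lemma~\ref{lem:wqo}, this is a well-quasi-order on codes. The words of $B_i$ have total length at most $i$, so its code comes from a finite, computable list. The sequences of such codes with no pair $i<j$ and $B_i\preceq B_j$ therefore form a finitely branching tree with no infinite branch. By K\H{o}nig's lemma this tree is finite, and exhaustive search finds its height. We choose $J(g)$ larger than this height, and obtain $i<j$ with $B_i\preceq B_j$.

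We recolor the pieces of $B_j$ one segment at a time. For a letter $a$, let $c_a$ be a color of least \emph{current} surplus among $c$ and the colors of $a$. Order $\Sigma$ so that letters whose color $c_a$ has smaller surplus are larger. For this order, factor the word of the segment according to the corresponding word of $B_i$.

Consider a factor that begins and ends with $a$. If $c_a\ne c$, choose a piece of color $c_a$ that meets both ends of $a$, and choose one of its feet in each end. If $c_a=c$, choose the two feet that immediately follow the letter. Make the same choice in the first and last letters of the factor. Let $I$ and $I'$ be the intervals on the two sides of the band that run from the chosen foot of the first letter to that of the last, inclusive. Give the color $c_a$ to every piece with a foot in $I\cup I'$.

Each piece that changes color belongs to the segment. Its old color is $c$ or a color of a letter not larger than $a$, and so has surplus at least that of $c_a$. By Lemma~\ref{lem:downhill}, the coloring is still close after all factors of the segment have been treated.

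Now imagine shrinking each of $I$ and $I'$ to a single foot. The pieces meeting $I\cup I'$ merge into one, and the factor becomes a single copy of $a$. Indeed, the feet before the chosen ones come from the first letter, those after them come from the last, and by non-crossing no other piece of $a$ has feet of both kinds. Shrinking the intervals of all factors therefore turns the colored feet and pieces of $B_j$ into those of $B_i$.

As blocks, take the preimages of the pairs of feet of the columns of $B_i$. They are monochromatic and non-crossing. Together with the pieces they link all feet of each color, because the columns of $B_i$ do so. There are fewer blocks than columns of $B_j$, so some block meets two columns. This is a rewiring of $B_j$.
\end{proof}

\section{An Irrelevant Vertex Lemma}\label{sec:irrelevant}

We call a vertex set \emph{positive} if it has positive weight.

\begin{definition}
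A vertex $z$ is \emph{$(K,h)$-shielded} if, with levels measured from $z$, all vertices of level less than $h$ have weight zero, and for every $t\in[h]$ there are at most $2^{t/K}$ positive $t$-regions.
\end{definition}

\begin{lemma}\label{lem:irrelevant}
There is a computable $K=K(n,\delta)$ with the following property. Suppose that $z$ is $(K,h)$-shielded for some $h\ge K\log(|E(G)|+2)$. If $G$ has a close allocation, then it has one in which $z$ and all its neighbors lie in one bundle.
\end{lemma}
\begin{proof}
Let $s$ be given by Lemma~\ref{lem:window}, put $L=4s+1$, and let $K\ge18L$ be sufficiently large in terms of $n$ and $s$. All constants hidden by $\Oh(\cdot)$ in this proof are absolute.

The \emph{rungs} of level $t\in[h]$ are the cycles $C_U$ of the positive $t$-regions. Their number $r(t)$ is non-decreasing, and equals one for $t<K$. The \emph{children} of a rung are the rungs of the next level inside its disc. The \emph{zone} of a rung of level less than $h$ is its open disc minus the closed discs of its children. Zones contain no weight. By Lemma~\ref{lem:levels}(c), two rungs share at most one vertex.

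Choose a close allocation with the fewest bichromatic edges that lie on no rung. Let $D$ be the subgraph of $G^*$ formed by the bichromatic edges. Its faces correspond to the non-empty bundles, and it has no bridges. By Euler's formula it has at most $n$ components, and its vertices of degree at least three have total degree at most $6n$. We \emph{mark} these vertices, one vertex of each component of $D$ that is a cycle, and every vertex that lies on two rungs. Then every cycle of $D$ has a marked vertex.

Let $\Gamma$ be the union of $D$ and the rungs. The marked vertices in the closure of a zone of level $t$ have total degree $\Oh(n+r(t+1)^2)$ in $\Gamma$. We use the following terms.
\begin{itemize}
\item The edges of $D$ on no rung split into \emph{links}. These are paths, possibly closed, whose ends are marked or on rungs and whose inner vertices are neither.
\item A \emph{visit} of a rung $C$ is a component of $D\cap C$. It is marked if it contains a marked vertex. An unmarked visit is a path, possibly trivial, with exactly two link ends. Each leaves \emph{downward}, into the disc of $C$, or \emph{upward}. The visit is a \emph{peak} if both leave downward, a \emph{dip} if both leave upward, and a \emph{crossing} otherwise.
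\item A \emph{cell} is a face of $\Gamma$ inside a zone. The vertices of $G$ in it form a connected monochromatic set. It is \emph{plain} if its boundary is a cycle with no marked vertex, made of two links and two possibly trivial paths of rungs, and every visit meeting this cycle is a crossing or a peak. The two paths are its \emph{sides}.
\end{itemize}

\begin{claim}\label{cl:support}
Suppose that a cell is bounded by a cycle with no marked vertex, made of a path $P$ of $D$ containing a link and a path $S$ of a rung. Then some visit lies in the interior of $S$.
\end{claim}
\begin{proof}
The cycle is not contained in $D$. Extend $P$ along $S$ at both ends as far as $D$ continues, and let $S'$ be the rest of $S$. If the claim fails, then $S'$ meets $D$ only in its ends, so it cuts a face of $D$ into the cell and one other part. Give the cell the color on the other side of $P$. All bundles stay connected and keep their weights, and $P$ is replaced by $S'$ in $D$. This contradicts minimality.
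\end{proof}

Let $d(t)$ be the number of dips on rungs of level $t$.

\begin{claim}\label{cl:dips}
We have $d(t)=\Oh(nt\,r(t)^3)$ for all $t\in[h]$, and $d(t)=\Oh(n)$ for $t<K$.
\end{claim}
\begin{proof}
A link leaving a dip is not closed, and by Lemma~\ref{lem:levels}(c) it does not return to the same rung. At level one it must therefore end at a marked vertex, so $d(1)=\Oh(n)$.

Let $C$ be a rung of level $t<h$ and let $Q$ be a dip on a child $C'$. Discard $Q$ if one of its links ends at a marked vertex or on another child. By Lemma~\ref{lem:levels}(c), at most one dip of $C'$ has a link to any given other child. If $Q$ remains, then it forms with its links a path $P_Q$ between distinct vertices of $C$. This path cuts the disc of $C$ in two. Let $\Delta_Q$ be the closed part that does not contain the disc of $C'$. For different dips of $C'$, these parts have disjoint interiors. Discard $Q$ also if $\Delta_Q$ contains a marked vertex or another child.

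For each child, the number of discarded dips is at most a constant times the number of other children plus the total degree of the marked vertices in the closed zone. So we discard $\Oh(n\,r(t+1)^3)$ dips of level $t+1$. Before level $K$ there are no other children, and each marked vertex lies in at most two closed zones. There we discard only $\Oh(n)$ dips over all levels together.

For a remaining dip $Q$, every link inside $\Delta_Q$ has both ends on $C$. An innermost such link, or $P_Q$ if there is none, bounds a cell as in Claim~\ref{cl:support}. The visit given by that claim has no downward link, so it is a dip in the interior of the path $\Delta_Q\cap C$. The remaining parts $\Delta_Q$ have disjoint interiors even for different children, since none of them contains a child. Hence at most $d(t)$ dips of level $t+1$ remain, and the claim follows by summation.
\end{proof}

Let $b(t)$ be the number of links in zones of level $t$ that border a cell that is not plain.

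\begin{claim}\label{cl:plain}
We have $b(t)=\Oh(nt\,r(t+1)^3)$ for all $t<h$, and $b(t)=\Oh(n)$ for $t\le K-2$.
\end{claim}
\begin{proof}
Consider the zone of a rung $C$ with $q$ children, and let its closure have $\nu$ marked vertices. Let $\Gamma_C$ consist of $C$, its children and the links in the zone. By Euler's formula for $\Gamma_C$, the number of links exceeds the number of cells by at most $\nu+q$. Each link borders two different cells. So if $\ell(F)$ is the number of links bordering the cell $F$, then
\begin{equation}\label{eq:euler}
\sum_F(\ell(F)-2)\ \le\ 2(\nu+q).
\end{equation}

Call a cell \emph{dirty} if its boundary is not a cycle, or meets a marked vertex, a marked visit or a dip. The number of cells not bounded by a cycle is at most the number of biconnected components of $\Gamma_C$. This is at most $n+q+1$, since each of them contains a rung or a cycle of $D$. The number of other dirty cells is at most a constant times the total degree of the marked vertices plus the number of dips on $C$ and its children.

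A cell that is not dirty has $\ell(F)\ge2$. Indeed, $\ell(F)=0$ is impossible since $C$ has a child. If $\ell(F)=1$, then the link has both ends on $C$ by Lemma~\ref{lem:levels}(c), and Claim~\ref{cl:support} gives a dip on the boundary. A cell that is not dirty and has $\ell(F)=2$ is plain. Thus a cell that is not plain satisfies $\ell(F)\le3(\ell(F)-2)$, or it is dirty and satisfies $\ell(F)\le3(\ell(F)-2)+6$. Sum these bounds using \eqref{eq:euler}, then sum over the zones and apply Claim~\ref{cl:dips}.
\end{proof}

A \emph{stretch} is a path on a rung that begins and ends with a whole visit, and all of whose visits are crossings or peaks. The cells \emph{under} it lie between its consecutive downward links, and the cells \emph{over} it lie between its consecutive upward links.

\begin{claim}\label{cl:nowindow}
There are no stretches $R_0,\dots,R_{3s}$, each with exactly $s+1$ visits, all crossings, such that for every $j<3s$ the cells under $R_j$ are plain and are exactly the cells over $R_{j+1}$.
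\end{claim}
\begin{proof}
These cells would form a window of width $s$. Horizontal neighbors are separated by a link. Vertical neighbors are separated by the rung edges between two consecutive crossings, and these are the only monochromatic edges leaving an inner cell. Each unit square surrounds one crossing and contains no vertex of $G$. Lemma~\ref{lem:window} would remove a link from $D$ while adding only edges of rungs, which contradicts minimality.
\end{proof}

Let $y(t)$ be the number of peaks on rungs of level $t$. The next claim is the core of the proof: almost every peak gives rise to two peaks within $L$ levels, so early levels have few peaks.

\begin{claim}\label{cl:peaks}
For $t\le K/2$ we have $y(t)=\Oh(nL)$.
\end{claim}
\begin{proof}
Let $R$ be a stretch that contains a peak, and suppose that all cells under it are plain. Their sides opposite to $R$ join into a path on a single rung. Apply Claim~\ref{cl:support} to the cell under a peak of $R$. Its opposite side contains a visit with no link in this zone. As the cell is plain, this visit must be a peak on a child. So the path lies on a child, and adding the visits at its ends gives a stretch $R^+$. It has one crossing for each downward link of $R$, and its other visits are peaks, at least one under each peak of $R$. Disjoint stretches have disjoint successors, since intersecting successors would share a crossing and hence its upward link.

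Starting from a peak $R_0$ of level $t\le h-L$, define $R_{j+1}=R_j^+$ for as long as possible. If this fails at step $j$, then a downward link of $R_j$ borders a cell that is not plain. A link has two ends, so at most $2\sum_{j<L}b(t+j)$ peaks fail to reach $R_L$.

If $R_L$ exists, then it has at least two peaks. Otherwise every $R_j$ would consist of $j$ crossings, one peak and $j$ more crossings. The first $s+1$ crossings of $R_{s+1},\dots,R_{4s+1}$ would then contradict Claim~\ref{cl:nowindow}. Therefore
\[
y(t)\ \le\ \tfrac12\,y(t+L)+2\sum_{j=0}^{L-1}b(t+j).
\]
We iterate this inequality and use that no level has more than $|E(G)|$ peaks, obtaining
\[
y(t)\ \le\ 2^{-\lfloor(h-t)/L\rfloor}\,|E(G)|+4\sum_{\tau=t}^{h-1}2^{-(\tau-t)/L}\,b(\tau).
\]
Let $t\le K/2$. The first term is at most one by the choice of $h$. By Claim~\ref{cl:plain}, the terms with $\tau\le K-2$ sum to $\Oh(nL)$. For $\tau\ge K-1$ we have $\tau-t\ge\tau/3$ and $r(\tau+1)^3\le2^{3(\tau+1)/K}$. Since $K\ge18L$, the term for such a $\tau$ is $\Oh(n\tau\,2^{-\tau/(6L)})$. These terms sum to at most one when $K$ is large enough.
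\end{proof}

\begin{claim}\label{cl:visits}
The rung of level $\lfloor K/2\rfloor$ has $\Oh(ns^3)$ visits.
\end{claim}
\begin{proof}
Suppose that it has $N$ visits. All but $\Oh(nL)$ of them are crossings, so it contains at least $N/(s+1)-\Oh(nL)$ disjoint stretches of $s+1$ crossings. We follow them upward. Suppose that the cells over such a stretch are plain and meet no peak of the previous rung. Their opposite sides lie on the previous rung by Lemma~\ref{lem:levels}(c). They are therefore the cells under a stretch of $s+1$ crossings on that rung, and disjoint stretches again give disjoint stretches.

By Claims~\ref{cl:plain} and~\ref{cl:peaks}, this step fails for $\Oh(nL)$ stretches per level. By Claim~\ref{cl:nowindow}, no stretch survives $3s$ steps. Hence $N=\Oh(s^2nL)$.
\end{proof}

To finish, let $t=\lfloor K/2\rfloor$ and let $U$ be the positive $t$-region. The monochromatic edges leaving $U$ form $q=\Oh(ns^3)$ arcs of $C_U$ between visits, where the whole cycle counts as an arc if there is no visit. All edges around an inner vertex of an arc are monochromatic. So the edges of one arc join a single monochromatic component of $G[U]$ to a single monochromatic component of $G-U$. Select one edge from each arc, and call its end outside $U$ a \emph{terminal}.

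The terminals lie on the face of $G-U$ that contains $U$, whose vertices all have level at least $t-1$. By Lemma~\ref{lem:face}, we can replace the monochromatic components of $G-U$ that contain terminals by disjoint connected subgraphs with the same terminals, using only vertices of level at least $t-q$. The bound on $q$ does not depend on $K$, so we may assume $t-q\ge2$.

Give these subgraphs the old colors, keep the colors on $U$, and uncolor everything else. Every class is connected. The vertex $z$ and its neighbors lie in one uncolored component, so completing the coloring puts them in one bundle. All weight lies in $U$, so the new allocation is close.
\end{proof}

\section{Approximation Scheme for Planar Graphs}\label{sec:algo}

We first prove the structural theorem. The main task is to erase weight so that positive regions branch slowly near the levels that we contract.

\Structure*
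\begin{proof}
Let $\delta=\varepsilon/(2n)$, take $K$ from Lemma~\ref{lem:irrelevant}, and put $h=K\lceil\log(|E(G)|+2)\rceil$. Embed $G$ and measure levels from an arbitrary root. Let $w$ denote the weights, and let $U_j(v)$ be the $j$-region containing $v$.

An integer $\mu>h$ is \emph{bad} for a positive vertex $v$ if the level of $v$ lies in $[\mu-h,\mu+h]$, or if it exceeds $\mu+h$ and
\begin{equation}\label{eq:bad}
w(U_{\mu-t}(v))\ >\ 2^{t/(2K)}\,w(U_{\mu+t}(v))\qquad\text{for some } t\in[h].
\end{equation}
At most $2h+1+10K\log W$ integers are bad for $v$. To see this, choose disjoint intervals $[\mu-t,\mu+t]$ satisfying \eqref{eq:bad} greedily, in order of decreasing length. The weights $w(U_j(v))$ are non-increasing in $j$ and lie in $[1,W]$, so the chosen radii $t$ sum to at most $2K\log W$. Every $\mu$ satisfying \eqref{eq:bad} is within twice the radius of the center of a chosen interval. Such an interval thus accounts for at most $4t+1\le5t$ integers.

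\medskip
\textit{Algorithm:} Put $P=\lceil\frac{2}{\varepsilon}(2h+1+10K\log W)\rceil$. By averaging, there is a residue class $M$ modulo $P$ of integers greater than $h$ such that the vertices with a bad integer in $M$ weigh at most $\varepsilon W/2$. Find such a class, and obtain $w'$ by setting the weights of these vertices to zero. From now on, ``positive'' and ``shielded'' refer to $w'$. While some non-loop edge has both ends on the same level $\mu\in M$ and has a $(K,h)$-shielded end, contract it. Output the resulting graph $G'$.

\medskip
Take any allocation of $G$. It is close for the weights $w'/W$ and the targets $x_i=w'(\pi_i)/W$. By Lemma~\ref{lem:irrelevant}, each contraction preserves the existence of a close allocation for these same targets. So $G'$ has an allocation whose bundles differ from the original ones by at most $n\delta W=\varepsilon W/2$ under $w'$, and by at most $\varepsilon W$ under $w$.

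It remains to bound the treewidth of $G'$. Contracting a non-loop edge within a level preserves faces, levels and regions. Hence for every $\mu\in M$ the following hold in $G'$.
\begin{enumerate}
\item[(i)] No vertex with level in $[\mu-h,\mu+h]$ is positive.
\item[(ii)] For $t\in[h]$, each $(\mu-t)$-region contains at most $2^{t/(2K)}$ positive $(\mu+t)$-regions.
\end{enumerate}
For (ii), note that each of these positive regions has a vertex for which \eqref{eq:bad} fails. Call a connected vertex set $X$ \emph{narrow} if its neighborhood $N(X)$ has at most $2K$ vertices.

\medskip
\textit{Small separators.} Let $\mu\in M$, let $A$ be a $(\mu-K)$-region, and let $B\subseteq A$ be a $(\mu+K)$-region. Suppose that no other $(\mu+K)$-region in $A$ is positive. We show that there is a narrow set $X$ with $B\subseteq X\subseteq A$.

Let $z$ be a vertex of level $\mu$ in the $\mu$-region containing $B$. If it is the only one, then it separates $B$ from the complement of $A$, and we are done. Otherwise, by Lemma~\ref{lem:levels}(b), it has a neighbor on level $\mu$, so it is not shielded.

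For $t\in[h]$, let $N_t$ be the set of vertices at distance less than $t$ from $z$. It is connected, and its levels lie strictly between $\mu-t$ and $\mu+t$. So it has weight zero and lies in one $(\mu-t)$-region $A_t$. Every positive vertex lies in the complement of $A_t$ or in a positive $(\mu+t)$-region inside $A_t$. These sets are connected and avoid $N_t$. By (ii), $G'-N_t$ has at most $1+\lfloor2^{t/(2K)}\rfloor$ positive components, which is at most $2^{t/K}$ when $t\ge K$.

Since $z$ is not shielded, $G'-N_t$ has at least two positive components for some $t<K$. All positive vertices lie in $B$ or outside $A$. Thus $N_t$ meets every path from $B$ to the complement of $A$.

Contract each of these two sets, and consider internally disjoint paths between them. The paths cut the sphere into cyclically arranged sectors, and each face lies in one sector. So the vertices within distance $j<K$ of $z$ meet at most $2j+1$ of the paths. There are therefore at most $2K$ paths. By Menger's theorem, at most $2K$ vertices of $A\setminus B$ separate $B$ from the complement of $A$. We take $X$ to be the component containing $B$ after their removal.

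It follows that \emph{every region of level $\ell\ge4P$ lies in a narrow set whose vertices all have level above $\ell-3P$}. Indeed, let $\mu_2$ be the largest element of $M$ with $\mu_2+K\le\ell$, and let $\mu_1=\mu_2-P$, which is also in $M$. Let $A_i$ and $B_i$ be the regions of levels $\mu_i-K$ and $\mu_i+K$ that contain the given region. If $B_1$ is positive, then the argument above applies to $(A_1,B_1)$, by (ii) with $t=K$. Otherwise $A_2\subseteq B_1$ has weight zero, and it applies to $(A_2,B_2)$.

\medskip
\textit{Treewidth.} Fix a bramble of $G'$. Among the narrow sets that contain a member of it, choose $X$ with the largest minimum level $a$. Such sets exist, since the whole vertex set is one.

In each face, join a vertex of lowest level to all other vertices of the face. The resulting planar graph has a rooted spanning tree in which the depth of each vertex is its level. By Proposition~\ref{prop:tw}, three root paths of this tree together meet all members of the bramble. They have at most $12P$ vertices with levels in $[a,a+4P)$.

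A member that meets the paths at a level less than $a$ has a vertex outside $X$. It intersects or is adjacent to a member inside $X$, so it meets $N(X)$. On each path, the vertices of level at least $a+4P$ lie in one $(a+4P)$-region, and hence in a narrow set $Y$ with minimum level above $a$. By the choice of $X$, no member is contained in $Y$, so every member that meets $Y$ also meets $N(Y)$. The bramble thus has order at most $12P+8K$. Since $P=\Oh(\frac{K}{\varepsilon}\log(mW+1))$, the theorem follows.
\end{proof}

The contracted instance is solved by dynamic programming. We state the lemma here and prove it at the end of the section.

\begin{restatable}{lemma}{DP}\label{lem:dp}
Given a graph with $m\ge2$ vertices, treewidth $\tau$ and non-negative integer weights of total $W\ge1$, one can compute an allocation for every attainable vector of bundle weights in time $(2n)^{\Oh(\tau+n)}(mW)^{\Oh(n)}$.
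\end{restatable}

\Main*
\begin{proof}
We may assume that $u(V(G))>0$. Put $N=\lceil4m/\varepsilon\rceil$ and $w(v)=\lfloor Nu(v)/u(V(G))\rfloor$. The total weight lies in $[1,N]$, and rounding lowers the scaled value of any set by at most $m\le\varepsilon N/4$. Apply Theorem~\ref{thm:structure} with accuracy $\varepsilon/2$, apply Lemma~\ref{lem:dp} to $G'$, and undo the contractions. The error is at most $(\varepsilon/2+\varepsilon/4)\,u(V(G))$. The treewidth is at most $\kappa\log(mN+1)$, which gives the running time.
\end{proof}

The max-min optimum can be much smaller than $u(V(G))$. We handle this with the balanced crown decomposition.

\begin{proposition}[Casel et al.~\cite{casel}]\label{prop:crown}
Let $G$ be a connected graph with positive integer weights of total at least $N\ge2$. In polynomial time one can partition $V(G)$ into sets $C,H,R$ such that no edge joins $C$ to $R$ and every component of $G[C]$ weighs less than $N$. The algorithm also finds $|H|$ disjoint connected subsets of $C\cup H$ of weight at least $N$, and a partition of $R$ into connected sets with weights in $[N,3N]$.
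\end{proposition}

\Apps*
\begin{proof}
(a) In an envy-free allocation, all bundles have value $u(V(G))/n$. If one exists, then Theorem~\ref{thm:main} with accuracy $\varepsilon/(3n)$ lists an allocation whose values differ by a factor of at most $(1+\varepsilon/3)/(1-\varepsilon/3)\le1+\varepsilon$.

(b) The optimum is at least $u(V(G))/n$, so accuracy $\varepsilon/n$ suffices. If non-empty bundles are required, split bundles further.

(c) Assume that the optimum is positive. By trying all powers of $1+\varepsilon$ up to $u(V(G))$, we may assume that we know $\lambda$ with $\lambda\le\mathrm{OPT}\le(1+\varepsilon)\lambda$. Put $N=\lceil m/\varepsilon\rceil$ and $w(v)=\min\{N,\lfloor Nu(v)/\lambda\rfloor+1\}$. Every bundle of an optimal allocation has weight at least $N$, and every set of weight at least $(1-\varepsilon)N$ has value at least $(1-2\varepsilon)\lambda$. It suffices to find $n$ disjoint connected sets of that weight, since we can then complete them to an allocation and rescale $\varepsilon$.

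Apply Proposition~\ref{prop:crown}. If it yields at least $n$ connected sets, we are done. Otherwise $w(R)\le3nN$. At least $n-|H|$ optimal bundles avoid $H$, and they must lie in $R$. For each component of $G[R]$ and each $j\le n$, run Theorem~\ref{thm:main} with $j$ agents and accuracy $\varepsilon/(3n)$. If the component contains $j$ optimal bundles, we find $j$ disjoint connected sets of weight at least $(1-\varepsilon)N$ in it. Taking the largest successful $j$ in each component, and adding the $|H|$ sets in $C\cup H$, gives at least $n$ sets.
\end{proof}

We end the section with the deferred proof.

\DP*
\begin{proof}
Guess which bundles are non-empty, and one root in each. Compute a nice tree decomposition of width $\Oh(\tau)$~\cite{gm13}, and add the roots to all bags. A state consists of a node, a coloring of its bag, and the weight of each color among the forgotten vertices. For each state, consider the matching colorings of the processed subgraph in which every monochromatic component meets the bag. We store the partitions of the bag into monochromatic components that arise, with one coloring for each.

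A coloring of the rest of the graph, with all its monochromatic components meeting the bag, gives a second partition of the bag. Merge the parts containing roots in that partition. The two colorings combine into an allocation exactly when the join of the two partitions has a single part.

Bodlaender et al.~\cite{bckn} show that any family $\mathcal{F}$ of partitions of a $b$-element set can be reduced, in time $|\mathcal{F}|\,2^{\Oh(b)}$, to a subfamily of size at most $2^b$ with the following property: whenever some member of $\mathcal{F}$ has a one-part join with a given partition, so does some member of the subfamily. We apply this reduction after each of the usual introduce, forget and join steps. There are $n^{\Oh(\tau+n)}(W+1)^n$ states per node, each with $2^{\Oh(\tau+n)}$ partitions, which gives the running time.
\end{proof}

\section{Concluding Remarks and Discussion}

We have shown that an arbitrarily small tolerance makes the connected division of a whole planar graph tractable for any fixed number of agents with a common valuation. The result extends to the case where agent $i$ must receive a prescribed vertex $v_i$. Add $2^{i+1}u(V(G))$ to the value of $v_i$, and apply Theorem~\ref{thm:main} with accuracy $\varepsilon/2^{n+2}$. The approximate value of a bundle then determines which prescribed vertices it contains.

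The scheme is not practical. The function $f$ comes from a well-quasi-ordering argument, and we have shown only that it is computable. Unlike the scheme of~\cite{al}, ours also has its parameters in the exponent of $m$, and we leave open whether time $f(n,\varepsilon)\,m^{\Oh(1)}$ is possible.

Two further questions remain. The first is whether Theorem~\ref{thm:main} holds on all graphs, since we use planarity both to find windows and to rewire them. The second is whether it holds for any fixed number of agents with different valuations. Lemma~\ref{lem:downhill} relies on all agents agreeing about the value of what is transferred.

\end{document}
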